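\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbf W}
\newcommand{\RR}{\mathbf R}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathbf I}
\newcommand{\x}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\newcommand{\oR}{\overline R}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Pb}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Local semicircle law: a short proof]{A short proof of the local semicircle law\\ under fourth moment condition}
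\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be an $n\times n$ Hermitian matrix whose upper triangular entries are independent, centred and of unit variance, have bounded fourth moments, and do not exceed $\sqrt n/\log^3n$ in modulus. G\"otze, Naumov and Tikhomirov proved that the Stieltjes transform of the spectral distribution of $n^{-1/2}\X$ at $z=u+iv$ differs from that of the semicircle law by at most $Cp/(nv)$ in $L^p$, for $p\lesssim\log n$ and $v\gtrsim n^{-1}\log^2n$. We give a short proof of this theorem. It neither separates large entries from small ones nor compares $\X$ with another ensemble. The only result it quotes is Bernstein's inequality.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\X=[X_{jk}]_{j,k=1}^n$ be a Hermitian random matrix whose entries on and above the diagonal are independent, centred and of variance one. Their laws may differ and may depend on $n$. Wigner's theorem \cite{Wigner} and its extensions (see \cite{BS}) say that the eigenvalues of $\W:=n^{-1/2}\X$ are asymptotically distributed with density $g_{sc}(\lambda):=\frac1{2\pi}\sqrt{(4-\lambda^2)_+}$. Equivalently, the Stieltjes transforms
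\[
m_n(z):=\frac1n\Tr(\W-z\I)^{-1},\qquad m_{sc}(z):=\int\frac{g_{sc}(\lambda)\,d\lambda}{\lambda-z},\qquad z=u+iv,\quad v>0,
\]
are close for fixed $z$. The \emph{local semicircle law} asserts that they remain close when $v$ is only slightly larger than $n^{-1}$, and that their difference is then of order $(nv)^{-1}$.

The first results on such scales are due to Erd\H os, Schlein and Yau \cite{ESY}. The rate $(nv)^{-1}$, up to slowly growing factors, was obtained in \cite{EYY,EKYY13} for entries with all moments finite. Cacciapuoti, Maltsev and Schlein \cite{CMS} removed these factors for sub-Gaussian entries. Entries with $4+\delta$ moments were treated in \cite{EKYY12,LY,GNT15,GNTT}, and Aggarwal \cite{Agg} proved a local law with a weaker rate under $2+\delta$ moments.

G\"otze, Naumov and Tikhomirov \cite{GNT} reached the rate $(nv)^{-1}$ with four moments. Their proof conditions on the positions of the large entries, as in \cite{Agg}, and runs an induction over minors of logarithmic depth. It then exchanges the small entries, one at a time, for bounded ones with the same four moments, and repeats the induction for the new matrix. It also uses several lemmas from earlier papers. We know of no later proof of their theorem. The purpose of this paper is to prove it without these constructions.

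\subsection{Notations}
We assume $n\ge2$ and write $\RR:=(\W-z\I)^{-1}$. The matrix $\W^{(j)}$ is $\W$ with row and column $j$ deleted, $\RR^{(j)}$ is its resolvent, and $m_n^{(j)}:=n^{-1}\Tr\RR^{(j)}$. Conditional expectation given $\W^{(j)}$ is denoted by $\E_j$. We write $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$ for a random variable, $|\x|$ for the Euclidean norm of a vector and $\|\B\|_{\HS}$ for the Hilbert--Schmidt norm of a matrix. A prime denotes the derivative in $z$. The constant $C$ may change from line to line.

\subsection{Main result}
We keep the names given to the hypotheses in \cite{GNT}.

\begin{definition}
The Hermitian matrix $\X$ satisfies {\bf(C0)} if the $X_{jk}$, $j\le k$, are independent with $\E X_{jk}=0$, $\E|X_{jk}|^2=1$ and $\E|X_{jk}|^4\le\beta_4$. It satisfies {\bf(C1)} if, in addition, $|X_{jk}|\le\sqrt n/\oR$ for all $j,k$, where $\oR\ge\log^3n$.
\end{definition}

Put $\Lambda_n(z):=m_n(z)-m_{sc}(z)$. The following is \cite[Theorem~1.3]{GNT}, except that here $A_1$ may be prescribed.

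\begin{theorem}\label{th:main}
Assume {\bf(C1)} and let $V,u_0,A_1>0$. There are constants $A_0$ and $C$, depending only on $V,u_0,A_1$ and $\beta_4$, such that for $1\le p\le A_1\log n$ and $A_0n^{-1}\log^2n\le v\le V$,
\begin{align}
\E|\Lambda_n(u+iv)|^p&\le\Big(\frac{Cp}{nv}\Big)^p\qquad\text{if }|u|\le2+v,\label{eq:main1}\\
\E|\im\Lambda_n(u+iv)|^p&\le\Big(\frac{Cp}{nv}\Big)^p\qquad\text{if }|u|\le u_0.\label{eq:main2}
\end{align}
\end{theorem}

\begin{remark}
The proof uses the restrictions on $p$, $v$ and $\oR$ only through the inequality $\min(nv,\oR)\ge Kp\log n$, with $K$ a large constant. It covers real and complex entries at once, and real and imaginary parts need not be independent.
\end{remark}

\subsection{Sketch of the proof}
As in \cite{CMS,GNT15,GNT}, we bound the entries of $\RR$, then the moments of $T_n:=1+zm_n+m_n^2$, and finally pass from $T_n$ to $\Lambda_n$. The last step is a shortened form of \cite[Proposition~2.2]{CMS}. The simplification lies in the first two.

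\begin{enumerate}
\item \emph{Entries of the resolvent (Section~\ref{sec:entries}).} Let $\x$ be a column of $\W$ and $\G$ the resolvent of the corresponding minor. We need moments of order $r\asymp\log^2n$ of $\x^*\G\x$ when $nv$ is also of order $\log^2n$. This is the obstacle that leads to conditioning and replacement in \cite{GNT}. The bound for sparse vectors in \cite{HKM} does not suffice either, since it contains $r^2/\sqrt{nv}$.

We use the fact that this form controls its own gradient: $|\G\x|^2=v^{-1}\im(\x^*\G\x)$. Removing one coordinate of $\x$ at a time therefore gives a closed inequality for its $r$-th moment, and the resulting bound is $\sqrt{r/(nv)}+r/\oR$. Computations of this kind are familiar from Stein's method for concentration \cite{Cha}, and the bound could also be derived from the general inequality for $U$-statistics in \cite{GLZ}. We then descend in $v$ by halving, using a monotonicity property from \cite{BKY}. Since we work on a single event, only the minors $\W^{(j)}$ occur.

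\item \emph{Moments of $T_n$ (Section~\ref{sec:T}).} We remove one row at a time, as in the Stein-type argument of \cite{GNT15,GNT}, and we take from \cite{GNT} the idea of discarding the event where some $\RR_{jj}$ is large. We test $T_n$ against $\overline{T_n}S^{p-2}$, where $S$ is $|T_n|$ plus the bound to be proved. Removing a row changes $S^p$ by at most a factor of two, and every error term is a small multiple of $\E S^p$. Only the variance of a quadratic form is needed. Bounding the errors by $T_n$ itself is also how loop equations are used for $\beta$-ensembles in \cite{BMP,BH}.
\end{enumerate}

\section{Proof of the main result}\label{sec:proof}

From now on $\X$ satisfies {\bf(C0)} and $|\W_{jk}|\le1/\oR$ for all $j,k$. Conditions on the size of $\oR$ are stated where they are needed.

Fix $j$. Let $\G:=\RR^{(j)}$, and let $\x=(x_k)_{k\ne j}$ be the $j$-th column of $\W$ without its diagonal entry. Then $\G$, $\W_{jj}$ and the $x_k$ are independent. Define
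\[
a_j:=z-\W_{jj}+\x^*\G\x,\qquad\alpha_j:=\E_ja_j=z+m_n^{(j)},\qquad\ve_j:=a_j-\alpha_j.
\]
Block inversion gives, for $k,l\ne j$,
\begin{equation}\label{eq:schur}
\RR_{jj}=-\frac1{a_j},\qquad\RR_{kj}=-\RR_{jj}(\G\x)_k,\qquad\RR_{kl}=\G_{kl}+\RR_{jj}(\G\x)_k(\x^*\G)_l.
\end{equation}
We have $a_j'=1+\x^*\G^2\x$ and $\alpha_j'=1+n^{-1}\Tr\G^2$. Taking the trace in \eqref{eq:schur} and using Lemma~\ref{lem:ward}, we get
\begin{equation}\label{eq:logder}
m_n-m_n^{(j)}=-\frac{a_j'}{na_j},\qquad|a_j'|\le\frac{\im a_j}v,\qquad|\alpha_j'|\le\frac{\im\alpha_j}v.
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|m_n-m_n^{(j)}|\le\frac1{nv},\qquad|a_j|\ge v,\qquad|\alpha_j|\ge v.
\end{equation}
The first formula in \eqref{eq:schur} may be written as
\begin{equation}\label{eq:row}
1+(z+m_n)\RR_{jj}=(m_n-m_n^{(j)}-\ve_j)\RR_{jj}.
\end{equation}
By \eqref{eq:logder}, $(m_n-m_n^{(j)})\RR_{jj}=n^{-1}\RR_{jj}'=n^{-1}(\RR^2)_{jj}$. Averaging \eqref{eq:row} over $j$ thus yields
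\begin{equation}\label{eq:T}
T_n=1+zm_n+m_n^2=\frac1{n^2}\Tr\RR^2+\frac1n\sum_{j=1}^n\frac{\ve_j}{a_j}.
\end{equation}
Finally, let $b:=z+2m_{sc}$. Since $1+zm_{sc}+m_{sc}^2=0$ and $\im m_{sc}>0$, we have $b^2=z^2-4$ and $\im b\ge v$.

The following estimate is proved in Section~\ref{sec:T}.

\begin{theorem}\label{th:T}
Let $u_0>0$. There are constants $K=K(u_0)$ and $A=A(u_0,\beta_4)$ such that, if $p\ge2$, $|u|\le u_0$ and $\min(nv,\oR)\ge Kp\log n$, then
\[
\|T_n\|_p\le2h(|b|+h),\qquad\text{where }h:=\frac{Ap}{nv}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $u_0\ge2+V$. Take $A_0:=2KA_1$. If $\log n<A_0$, then $|\Lambda_n|\le2/v\le2e^{A_0}/(nv)$ and there is nothing to prove. Otherwise
\[
\min(nv,\oR)\ge A_0\log^2n\ge2Kp\log n,
\]
so Theorem~\ref{th:T} applies with $2p$ in place of $p$. It gives $\|T_n\|_p\le2h(|b|+h)$ with $h=2Ap/(nv)$.

Put $b_n:=z+m_n+m_{sc}$. Then $\Lambda_nb_n=T_n$ and $b_n-\Lambda_n=b$. Let $\ell$ be the smaller and $L$ the larger of $|\Lambda_n|$ and $|b_n|$, so that $\ell L=|T_n|$ and $2L\ge|b|$. If $\ell>h$, then $3L\ge|b|+h$. In all cases, therefore,
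\[
\ell\le h+\frac{3|T_n|}{|b|+h},\qquad\text{and so}\qquad\|\ell\|_p\le7h.
\]
Since $|\im\Lambda_n|\le\im m_n+\im m_{sc}\le|b_n|$, we have $|\im\Lambda_n|\le\ell$. This proves \eqref{eq:main2}.

Now let $|u|\le2+v$. Then
\[
\re(b^2)=u^2-v^2-4\le2|u|v=|\im(b^2)|,
\]
because the left side is negative for $|u|\le2$ and at most $4v$ otherwise. Hence $2(\im b)^2=|b|^2-\re(b^2)\ge(1-2^{-1/2})|b|^2$, which gives $\im b\ge|b|/3$. It follows that $|b_n|\ge\im b_n\ge\frac12\im b\ge|b|/6$, and so $|\Lambda_n|\le|b_n|+|b|\le7|b_n|$. Thus $|\Lambda_n|\le7\ell$, which proves \eqref{eq:main1}.
\end{proof}

\section{Bounds for the entries of the resolvent}\label{sec:entries}

This section does not use the fourth moment. Its aim is the following lemma.

\begin{lemma}\label{lem:entries}
Let $u_0>0$ and $H:=4(u_0+2)$. There is $K_0=K_0(u_0)\ge1$ such that, if $r\ge\max(2,\log n)$, $|u|\le u_0$ and $\min(nv,\oR)\ge K_0r$, then
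\[
\Pb\big(|a_j|\ge H^{-1}\text{ and }|\alpha_j|\ge H^{-1}\text{ for all }j\big)\ge1-n^2e^{-r}.
\]
\end{lemma}

We first estimate the contribution of one row. With $\G$ and $\x$ as in Section~\ref{sec:proof}, put
\[
\Delta_j:=|\ve_j|+\max_k|(\G\x)_k|+\max_k|(\x^*\G)_k|.
\]

\begin{lemma}\label{lem:row}
Let $M\ge1$, $v\le1$ and $r\ge\max(2,\log n)$, and suppose that $\tau:=\sqrt{r/(nv)}+r/\oR\le1$. On the event $\max_{k,l}|\G_{kl}|\le M$ we have $\E_j\Delta_j^r\le(C\tau)^r$, where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
We condition on $\W^{(j)}$ throughout, so that $\G$ is deterministic. Put
\[
y_k:=\sum_{l\ne k}\G_{kl}x_l,\qquad\tilde y_k:=\sum_{l\ne k}\overline{x_l}\,\G_{lk},\qquad Y_k:=|y_k|+|\tilde y_k|,\qquad Y:=\max_kY_k.
\]
The summands of $y_k$ and $\tilde y_k$ are bounded by $M/\oR$. By Lemma~\ref{lem:ward}, their variances add up to at most $\im\G_{kk}/(nv)\le M/(nv)$. Bernstein's inequality (Lemma~\ref{lem:bern}) gives $\|Y_k\|_r\le C\tau$, and since $n^{1/r}\le e$,
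\begin{equation}\label{eq:Y}
\|Y\|_r\le C\tau.
\end{equation}
The variables $|x_k|^2-1/n$ are bounded by $\oR^{-2}$, and their variances add up to at most $\oR^{-2}$. The same inequality therefore gives
\begin{equation}\label{eq:diag}
\Big\|\sum_k\G_{kk}\big(|x_k|^2-1/n\big)\Big\|_r\le C\tau,\qquad\big\||\x|^2\big\|_r\le C.
\end{equation}
Moreover $|\W_{jj}|\le\tau$ and $|\G_{kk}x_k|\le M\tau$. It remains to show that $t:=\|Q\|_r\le C\tau$, where
\[
Q:=\sum_{k\ne l}\overline{x_k}\,\G_{kl}x_l=\sum_k\overline{x_k}\,y_k.
\]

By Lemma~\ref{lem:ward},
\[
|\G\x|^2=|\x^*\G|^2=v^{-1}\im(\x^*\G\x)\le v^{-1}\big(|Q|+M|\x|^2\big).
\]
The vectors $(y_k)$ and $(\tilde y_k)$ differ from $\G\x$ and $\x^*\G$ by vectors of length at most $M|\x|$. As $v\le1$, we obtain
\begin{equation}\label{eq:self}
\sum_kY_k^2\le\frac Cv\big(|Q|+|\x|^2\big).
\end{equation}
Let $Q_k$ be the value of $Q$ when $x_k$ is set to zero. Then $|Q-Q_k|\le|x_k|Y_k\le Y_k/\oR$, and $x_k$ is independent of $(Q_k,y_k,\tilde y_k)$. With $\varphi(w):=\overline w|w|^{r-2}$, Lemma~\ref{lem:phi} gives
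\begin{align*}
t^r&=\sum_k\E\overline{x_k}\,y_k\big(\varphi(Q)-\varphi(Q_k)\big)
\le r\sum_k\E|x_k|^2Y_k^2\big(|Q_k|+Y_k/\oR\big)^{r-2}\\
&=\frac rn\sum_k\E Y_k^2\big(|Q_k|+Y_k/\oR\big)^{r-2}
\le\frac rn\E\Big[\big(|Q|+2Y/\oR\big)^{r-2}\sum_kY_k^2\Big].
\end{align*}
By \eqref{eq:self}, H\"older's inequality and \eqref{eq:diag},
\[
t^r\le C\tau^2(t+1)\big(t+2\|Y\|_r/\oR\big)^{r-2}.
\]
If $t\le r\|Y\|_r/\oR$, then $t\le C\tau$ by \eqref{eq:Y}. Otherwise the last factor is at most $(1+2/r)^rt^{r-2}\le e^2t^{r-2}$. Then $t^2\le C\tau^2(t+1)$, and again $t\le C\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entries}]
By \eqref{eq:crude} we may assume $v<1$. Let $v_s:=2^sv$, and let $s_0$ be the first index with $v_{s_0}\ge1$. Since $v\ge1/n$, we have $1\le s_0\le n$. Put $\eta:=1/(8H)$. Let $\mathcal E$ be the event that the implication
\begin{equation}\label{eq:impl}
\max_{k,l}|\RR^{(j)}_{kl}|\le2H\quad\Longrightarrow\quad\Delta_j\le\eta
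\end{equation}
holds at $z=u+iv_s$ for all $j$ and all $0\le s<s_0$. Choose $K_0\ge8H$ so large that, in Lemma~\ref{lem:row} with $M=2H$, we have $\tau\le1$ and $C\tau\le\eta/e$. By Markov's inequality each implication fails with probability at most $e^{-r}$. Hence $\Pb(\mathcal E)\ge1-n^2e^{-r}$. The rest of the argument is deterministic and takes place on $\mathcal E$.

Let $\Gamma_s$ be the largest modulus of an entry of $\RR,\RR^{(1)},\dots,\RR^{(n)}$ at $z=u+iv_s$. We show that $\Gamma_s\le H$ by downward induction, starting from $\Gamma_{s_0}\le1/v_{s_0}\le1$.

Suppose that $\Gamma_{s+1}\le H$, and let $z=u+iv_s$. Lemma~\ref{lem:mono} gives $\Gamma_s\le2H$, so $\Delta_j\le\eta$ for all $j$ by \eqref{eq:impl}. Also $1/(nv_s)\le\eta$. From \eqref{eq:row} and \eqref{eq:crude} we get
\begin{equation}\label{eq:half}
|1+(z+m_n)\RR_{jj}|\le2\eta\cdot2H=\tfrac12\qquad\text{for all }j.
\end{equation}
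Averaging over $j$ shows that $|z+m_n|\,|m_n|\ge1/2$. If $|z+m_n|\le1$, then $|m_n|\le1+|z|\le H/4$. So in any case $|z+m_n|\ge2/H$, and \eqref{eq:half} and \eqref{eq:crude} give
\begin{equation}\label{eq:good}
|a_j|^{-1}=|\RR_{jj}|\le\tfrac34H,\qquad|\alpha_j|\ge2/H-\eta\ge1/H.
\end{equation}
By \eqref{eq:schur}, the off-diagonal entries of $\RR$ have modulus at most $\frac34H\eta$, and the entries of each $\RR^{(j)}$ have modulus at most $\frac34H(1+\eta^2)\le H$. Thus $\Gamma_s\le H$, and the induction is complete. The bounds \eqref{eq:good} at $s=0$ are the assertion of the lemma.
\end{proof}

\section{Estimate of $T_n$}\label{sec:T}

Here we prove Theorem~\ref{th:T}, with $K:=8K_0$. Let $\Omega$ be the event whose probability is estimated in Lemma~\ref{lem:entries}. Taking $r=8p\log n$ there, we get
\begin{equation}\label{eq:Omega}
\Pb(\Omega^c)\le n^{2-8p}\le n^{-7p}.
\end{equation}
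Let $A\ge8$, to be chosen at the end. Constants $C$ in this section depend on $u_0$ and $\beta_4$, but not on $A$. Put
\[
h:=\frac{Ap}{nv},\qquad\delta:=h(|b|+h),\qquad S:=|T_n|+\delta,\qquad\varphi(w):=\overline w(|w|+\delta)^{p-2}.
\]
All random variables below are bounded. We shall show that $\E T_n\varphi(T_n)\le CA^{-1}\E S^p$.

Let $\theta:=z+2m_n$. Since $\theta^2=b^2+4T_n$, we have
\[
h(|\theta|+h)\le\delta+2h|T_n|^{1/2}\le\delta+h^2+|T_n|\le2S.
\]
Also, by \eqref{eq:crude}, both $\im m_n$ and $\im\alpha_j$ are at most $|\theta|+h$. Therefore
\begin{equation}\label{eq:key}
\frac{\max(\im m_n,\im\alpha_j)}{nv}\le\frac{|\theta|+h}{nv}\le\frac{2S}{Ap}.
\end{equation}

\subsection{Removing one row}
In view of \eqref{eq:logder}, we approximate $m_n$, $T_n$ and $S$ by
\[
\widehat m_j:=m_n^{(j)}-\frac{\alpha_j'}{n\alpha_j},\qquad\widehat T_j:=1+z\widehat m_j+\widehat m_j^2,\qquad\widehat S_j:=|\widehat T_j|+\delta.
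\]
These depend on $\W^{(j)}$ only. Put $\rho_j:=|\ve_j|+v|\ve_j'|$. We use the identity
\[
\frac{a_j'}{a_j}-\frac{\alpha_j'}{\alpha_j}=\frac1{\alpha_j}\Big(\ve_j'-\ve_j\frac{a_j'}{a_j}\Big),
\]
which is of a type common in martingale proofs of central limit theorems for eigenvalues; see \cite[Chapter~9]{BS}. Together with \eqref{eq:logder} it gives
\[
D_j:=nv|m_n-\widehat m_j|\le\min\big(2,\ \rho_j/|\alpha_j|\big).
\]
Since $T_n-\widehat T_j=(m_n-\widehat m_j)\big(\theta-(m_n-\widehat m_j)\big)$ and $2/(nv)\le h$, it follows from \eqref{eq:key} that
\[
|T_n-\widehat T_j|\le\frac{2D_jS}{Ap}\le\frac S{2p}.
\]
Consequently,
\begin{equation}\label{eq:compare}
\tfrac12S^\gamma\le\widehat S_j^\gamma\le2S^\gamma\qquad\text{for }0\le\gamma\le p.
\end{equation}
Lemma~\ref{lem:phi} now yields
\begin{equation}\label{eq:phidiff}
|\varphi(T_n)-\varphi(\widehat T_j)|\le p\cdot\frac{2D_jS}{Ap}\cdot2S^{p-2}\le\frac{\rho_j}{|\alpha_j|}S^{p-1}.
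\end{equation}

\subsection{Contribution of one row}
We have
\[
\frac{\ve_j}{a_j}\varphi(T_n)=\frac{\ve_j}{\alpha_j}\varphi(\widehat T_j)+\frac{\ve_j}{\alpha_j}\big(\varphi(T_n)-\varphi(\widehat T_j)\big)-\frac{\ve_j^2}{a_j\alpha_j}\varphi(T_n).
\]
The first term on the right has mean zero, because $\E_j\ve_j=0$. By \eqref{eq:phidiff} and $|\varphi(T_n)|\le S^{p-1}$,
\begin{equation}\label{eq:onerow}
\Big|\E\frac{\ve_j}{a_j}\varphi(T_n)\Big|\le\E\Big[\Big(\frac1{|\alpha_j|^2}+\frac1{|a_j\alpha_j|}\Big)\rho_j^2S^{p-1}\Big].
\end{equation}
We split the last expectation between $\Omega$ and $\Omega^c$.

Apply Lemma~\ref{lem:var} to $\G$ and to $v\G^2$. The squared Hilbert--Schmidt norm of each is at most $n\im m_n^{(j)}/v$, so
\[
\E_j\rho_j^2\le\frac2n+8\beta_4\frac{\im m_n^{(j)}}{nv}\le8\beta_4\frac{\im\alpha_j}{nv}.
\]
By \eqref{eq:compare} and \eqref{eq:key}, the contribution of $\Omega$ to \eqref{eq:onerow} is at most
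\[
2H^2\E\rho_j^2S^{p-1}\le4H^2\E\big[\widehat S_j^{p-1}\E_j\rho_j^2\big]\le C\E\Big[S^{p-1}\frac{\im\alpha_j}{nv}\Big]\le\frac CA\E S^p.
\]

On $\Omega^c$ we use $|a_j|,|\alpha_j|\ge v\ge1/n$ and $\rho_j\le1+2(|\x|^2+1)/v\le3n^2$. By H\"older's inequality and \eqref{eq:Omega}, the contribution of $\Omega^c$ is at most
\[
18n^6\,\Pb(\Omega^c)^{1/p}\|S\|_p^{p-1}\le\frac{18}n\|S\|_p^{p-1}\le\frac{18}A\E S^p.
\]
The last step uses $S\ge h|b|\ge hv\ge A/n$.

\subsection{Conclusion}
By Lemma~\ref{lem:ward} and \eqref{eq:key}, $n^{-2}|\Tr\RR^2|\le\im m_n/(nv)\le S/A$. Multiplying \eqref{eq:T} by $\varphi(T_n)$ and taking expectations, we obtain
\[
\E|T_n|^2S^{p-2}=\E T_n\varphi(T_n)\le\frac{C_1}A\E S^p,
\]
where $C_1$ depends only on $u_0$ and $\beta_4$. Choose $A:=\max(8,4C_1)$. Since $S^2\le2|T_n|^2+2\delta^2$,
\[
\|S\|_p^p\le\tfrac12\|S\|_p^p+2\delta^2\|S\|_p^{p-2}.
\]
Hence $\|T_n\|_p\le\|S\|_p\le2\delta$, which proves Theorem~\ref{th:T}.\qed

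\appendix
\section{Auxiliary results}

The facts collected here are standard.

\subsection{Inequalities for resolvents}
Let $\G=\G(u+iv)$ be the resolvent of any Hermitian matrix. Its operator norm is at most $1/v$.

\begin{lemma}[Ward identity]\label{lem:ward}
For every vector $\x$,
\[
|\x^*\G^2\x|\le|\G\x|^2=|\x^*\G|^2=v^{-1}\im(\x^*\G\x).
\]
In particular, $\sum_l|\G_{kl}|^2=\sum_l|\G_{lk}|^2=v^{-1}\im\G_{kk}$ and $|\Tr\G^2|\le\|\G\|_{\HS}^2=v^{-1}\im\Tr\G$.
\end{lemma}

\begin{proof}
Use $\G-\G^*=2iv\,\G\G^*=2iv\,\G^*\G$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[cf.~\cite{BKY}]\label{lem:mono}
Let $g(v):=\max_{k,l}|\G_{kl}(u+iv)|$. Then $g(v)\le2g(2v)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ward},
\[
|\partial_v\G_{kl}|=|(\G^2)_{kl}|\le v^{-1}(\im\G_{kk}\im\G_{ll})^{1/2}\le g(v)/v.
\]
So $g$ is locally Lipschitz and $|dg/dv|\le g/v$ almost everywhere. Hence $vg(v)$ is nondecreasing.
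\end{proof}

\subsection{Moment inequalities}

\begin{lemma}[Bernstein's inequality; see {\cite[Chapter~2]{BLM}}]\label{lem:bern}
Let $\xi_k$ be independent centred complex random variables with $|\xi_k|\le B$ and $\sum_k\E|\xi_k|^2\le\sigma^2$. Then $\|\sum_k\xi_k\|_r\le C(\sigma\sqrt r+Br)$ for all $r\ge1$, where $C$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:var}
Let $\x$ be as in Section~\ref{sec:proof} and let $\B$ be a deterministic matrix. Then
\[
\E\big|\x^*\B\x-n^{-1}\Tr\B\big|^2\le2\beta_4n^{-2}\|\B\|_{\HS}^2.
\]
\end{lemma}

\begin{proof}
The difference is the sum of the terms $\B_{kk}(|x_k|^2-1/n)$ and the terms $\B_{kl}\overline{x_k}x_l+\B_{lk}\overline{x_l}x_k$ with $k<l$. These are pairwise orthogonal in $L^2$. Their second moments are at most $\beta_4n^{-2}|\B_{kk}|^2$ and $2n^{-2}(|\B_{kl}|^2+|\B_{lk}|^2)$ respectively, and $\beta_4\ge1$.
\end{proof}

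\begin{lemma}\label{lem:phi}
Let $r\ge2$, $\delta\ge0$ and $\varphi(w):=\overline w(|w|+\delta)^{r-2}$. For all complex $w_1,w_2$,
\[
|\varphi(w_1)-\varphi(w_2)|\le r|w_1-w_2|\big(\max(|w_1|,|w_2|)+\delta\big)^{r-2}.
\]
\end{lemma}

\begin{proof}
At $w\ne0$, the derivative of $\varphi$ in any unit direction has modulus at most $(r-1)(|w|+\delta)^{r-2}$. Integrate along the segment from $w_1$ to $w_2$.
\end{proof}

\end{document}
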